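\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{DZtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\J}{\mathcal J}

\title[Maximality of class via jets of controls]{Maximality of class and canonical frames for rank $2$ distributions via jets of controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{58A30, 58A17, 34H05}
\keywords{rank $2$ distributions, canonical frames, maximal class, abnormal extremals, Tanaka symbol.}

\begin{abstract}
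Day and Zelenko proved that a bracket generating rank $2$ distribution with $5$-dimensional cube has maximal class wherever it is equiregular. As a result, the Doubrov--Zelenko canonical frame exists near a generic point of every such distribution. We give a short elementary proof of their theorem. Treating the derivatives of a control as independent variables, we reduce maximality of class to the linear independence of $n$ explicit elements of an $n$-dimensional Lie algebra over a field of rational functions. The independence follows by differentiating a single linear relation. The same formulas give the existence of abnormal extremal trajectories of corank $1$.
\end{abstract}
\maketitle

\section{Main results}

The purpose of this paper is to give a simpler proof of the theorem of Day and Zelenko \cite{DayZelenko} on canonical frames and maximally symmetric models for rank $2$ distributions with $5$-dimensional cube.

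Let $D$ be a \emph{$(2,n)$-distribution}, that is, a smooth field of tangent planes on an $n$-dimensional manifold $M$. Its \emph{$i$th power} $D^i(q)\subseteq T_qM$ is spanned by the values at $q$ of the iterated brackets of at most $i$ local sections of $D$. The third power is called the \emph{cube}; its dimension is at most $5$. One calls $D$ \emph{bracket generating} if $\bigcup_iD^i(q)=T_qM$ for all $q$, and \emph{equiregular at $q$} if all the functions $\dim D^i$ are constant on some neighborhood of $q$. These functions are lower semicontinuous, so the equiregular points of a bracket generating distribution form an open dense set. The word \emph{generic} always refers to an open dense set.

\begin{theorem}[{\cite[Theorem 1.1]{DayZelenko}}]
\label{mainthm}
Let $D$ be a bracket generating $(2,n)$-distribution, $n>5$, whose cube is $5$-dimensional at a generic point. Near a generic point of $M$, and in fact near every equiregular point, the following hold:
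\begin{enumerate}
\item $D$ determines a canonical frame on a $(2n-1)$-dimensional bundle, and so the dimension of its symmetry group does not exceed $2n-1$.
\item If this dimension equals $2n-1$, then $D$ is locally equivalent to the distribution of the Monge equation $z'(x)=\bigl(y^{(n-3)}(x)\bigr)^2$, which is defined on $\R^n$ by
\begin{equation}
\label{Monge}
dy_i-y_{i+1}\,dx=0\quad(0\le i\le n-4),\qquad dz-y_{n-3}^2\,dx=0 .
\end{equation}
\end{enumerate}
\end{theorem}

The case $n=5$, in which $14$ replaces $2n-1$, goes back to Cartan \cite{Cartan}. For $n>5$ the frame was constructed by Doubrov and Zelenko under an extra hypothesis, maximality of class, which we recall in Definition \ref{class_def}.

\begin{DZtheorem}[{\cite[Theorems 1 and 3]{DZ2009}, announced in \cite{DZ2006}}]
A $(2,n)$-distribution of maximal class, $n>5$, determines a $(2n-1)$-dimensional bundle and a frame on it, canonical up to a reflection. Its symmetry group has dimension at most $2n-1$, and in the case of equality the distribution is locally equivalent to \eqref{Monge}.
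\end{DZtheorem}

The frame in Theorem \ref{mainthm} is this one, and we use the quoted theorem exactly as \cite{DayZelenko} does. The content of Theorem \ref{mainthm} is that the extra hypothesis is automatic:

\begin{theorem}[{\cite[Theorem 1.2]{DayZelenko}}]
\label{maxclass}
If a rank $2$ distribution is bracket generating and has $5$-dimensional cube, then its class is maximal at every equiregular point, and hence at a generic point.
\end{theorem}

The question was raised in \cite{DZ2006}, and until \cite{DayZelenko} only special cases were settled, among them $n\le 8$. The proof in \cite{DayZelenko} takes place on the projectivized cotangent bundle, over a region of constant class. The flag that defines the class is extended by its skew-orthogonal complements and recognized as the weak derived flag of an auxiliary distribution. Involutivity conditions from \cite{DZ2009} and five lemmas on the brackets of an adapted frame then show that this derived flag stops growing after one more step. Equiregular points are reached by quoting a reduction to flat distributions. Similar arguments are applied in \cite{DDZ2026} to rank $3$, where the analogous statement holds in dimensions $6$ and $7$ and fails in dimension $8$.

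Our proof uses no skew-orthogonal complements, involutivity conditions or adapted frames. We differentiate along an \emph{arbitrary} horizontal curve $\dot q=X_1+u(t)X_2$ rather than an abnormal one. The gain is that the derivatives $u_0,u_1,\dots$ of the control are then independent variables, so a linear relation can be differentiated with respect to them. One such differentiation proves the required independence statement (Theorem \ref{algebraic}). The abnormal extremal is chosen only afterwards, to match a generic jet of the control (Proposition \ref{criterion}).

Several ingredients have antecedents. Zelenko \cite{Zelenko2006} expressed the class through iterated brackets along an abnormal trajectory. Day, Doubrov and Zelenko \cite{DDZ2025} identified abnormal extremals with jets of horizontal curves, assuming maximal class; we use this correspondence in the opposite direction. The idea that it is enough to treat Tanaka symbols is credited in \cite[Section 1]{DayZelenko} to Wendell, and we prove the version we need. Identity \eqref{second} below does the job of Lemmas 3.3 and 3.5 of \cite{DayZelenko}, with $X_5$ in the role of their field $\eta$, and both proofs end by applying bracket generation to an invariant subspace. Finally, the last step in the proof of Theorem \ref{algebraic} is an algebraic form of the principle that generic controls are nonsingular, due to Sontag \cite{Sontag} and Coron \cite{Coron}.

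\subsection{Distributions Which Are Not Goursat}
Near a generic point, a bracket generating rank $2$ distribution that is nowhere Goursat is an iterated Cartan prolongation of one with $5$-dimensional cube \cite[Subsection 7.1]{DZ2009}. Applying Theorem \ref{mainthm} or Cartan's theorem to the latter gives \cite[Theorem 1.3]{DayZelenko}. We have nothing to change in that deduction.

\subsection{Abnormal Extremal Trajectories of Corank 1}
The \emph{corank} of a horizontal curve is the codimension of the image of the differential of the endpoint map at that curve. Our formulas also give the control-theoretic consequence of Theorem \ref{maxclass} found in \cite[Theorems 1.5 and 4.1]{DayZelenko}. Regular abnormal extremals are defined in Subsection \ref{class_sec}.

\begin{theorem}
\label{corank}
Let $D$ be as in Theorem \ref{maxclass} and let $q$ be a point of maximal class, for instance an equiregular point. For all $\lambda$ in a nonempty Zariski open subset of the annihilator of $D^2(q)$, the regular abnormal extremal starting at $\lambda$ projects to a curve of corank $1$.
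\end{theorem}

Section \ref{sec2} recalls the definition of the class and gives a criterion for its maximality. Section \ref{sec3} verifies the criterion, proving Theorems \ref{maxclass} and \ref{mainthm}. Section \ref{sec4}, which is not needed for these two theorems, proves Theorem \ref{corank} and shows that it fails without an assumption on $q$.

\section{A criterion for maximal class}
\label{sec2}

In this section $D$ is a $(2,n)$-distribution with $5$-dimensional cube and $X_1,X_2$ is a local frame of $D$. We put
\begin{equation}
\label{X345}
X_3=[X_1,X_2],\qquad X_4=[X_1,X_3],\qquad X_5=[X_2,X_3].
\end{equation}

\subsection{Regular Abnormal Extremals and the Class}
\label{class_sec}
We follow \cite{DZ2009}. For a vector field $Z$ on $M$, let $h_Z(\lambda)=\langle\lambda,Z\rangle$ be the corresponding function on $T^*M$ and $\vec h_Z$ its Hamiltonian vector field. Thus $\vec h_Z$ projects to $Z$, and $\vec h_Z(h_{Z'})=h_{[Z,Z']}$. Write $h_i=h_{X_i}$ and consider
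\[
\mathcal M=(D^2)^\perp\setminus(D^3)^\perp=\{h_1=h_2=h_3=0,\ (h_4,h_5)\ne(0,0)\},
\]
with its projection $\pi:\mathcal M\to M$. Let $\mathcal C$ be the kernel of the symplectic form restricted to $\mathcal M$. It consists of the combinations of $\vec h_1,\vec h_2,\vec h_3$ that annihilate $h_1,h_2,h_3$, so it is the line distribution spanned by $h_5\vec h_1-h_4\vec h_2$. Its integral curves are the \emph{regular abnormal extremals} of $D$.

Let $\J^{(0)}$ be the module of local vector fields on $\mathcal M$ whose projections lie in $D$, and let
\[
\J^{(k+1)}=\J^{(k)}+[\mathcal C,\J^{(k)}],\qquad
\nu(\lambda)=\min\{k:\J^{(k+1)}(\lambda)=\J^{(k)}(\lambda)\}.
\]
One always has $\nu\le n-3$; see Lemma \ref{flag_lemma}.

\begin{definition}
\label{class_def}
The \emph{class} of $D$ at $q$ is the largest value of $\nu$ on $\pi^{-1}(q)$. It is \emph{maximal} if it equals $n-3$.\footnote{In \cite{DayZelenko} the fibers of $\mathcal M$ are projectivized. This lowers the dimension of every $\J^{(k)}(\lambda)$ by one and does not change $\nu$.}
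\end{definition}

\subsection{Differentiation along an Arbitrary Horizontal Curve}
\label{delta_sec}
Let $\g$ be any real Lie algebra with two chosen elements $X_1,X_2$, and define $X_3,X_4,X_5$ by \eqref{X345}. Let $u=(u_0,u_1,\dots)$ be independent variables and $\partial_i=\partial/\partial u_i$. On the space $\g[u]=\R[u]\otimes\g$ of polynomials with coefficients in $\g$, define the operator
\begin{equation}
\label{delta}
\delta=\ad X_1+u_0\ad X_2+\sum_{i\ge0}u_{i+1}\partial_i .
\end{equation}
When $\g$ consists of vector fields, $\delta$ is the Lie derivative along $\dot q=X_1+u(t)X_2$, with $u_i$ standing for $u^{(i)}(t)$. Directly from \eqref{delta},
\begin{equation}
\label{comm}
[\partial_0,\delta]=\ad X_2,\qquad [\partial_{i+1},\delta]=\partial_i\quad(i\ge0).
\end{equation}
Put $Y_k=\delta^kX_2$. Then
\begin{equation}
\label{low}
Y_0=X_2,\qquad Y_1=X_3,\qquad Y_2=X_4+u_0X_5,\qquad \delta X_1=-u_0Y_1 .
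\end{equation}
We only need to know how each $Y_k$ depends on its last two variables.

\begin{lemma}
\label{top_lemma}
For every $k\ge2$,
\begin{gather}
\label{first}
\partial_{k-2}Y_k=X_5,\qquad \partial_iY_k=0\quad\text{for }i>k-2,\\
\label{second}
\partial_{k-2}Y_{k+1}=k\,\delta X_5 .
\end{gather}
\end{lemma}

\begin{proof}
For $k=2$, \eqref{first} is read off from \eqref{low}. The Jacobi identity gives $[X_2,X_4]=[X_1,X_5]$, so $[X_2,Y_2]=\delta X_5$. By \eqref{comm}, $\partial_0Y_3=\delta\partial_0Y_2+[X_2,Y_2]=2\,\delta X_5$, which is \eqref{second}.

Suppose both formulas hold for $k$. For $i\ge k-2$, \eqref{comm} gives
\[
\partial_{i+1}Y_{k+1}=\delta\partial_{i+1}Y_k+\partial_iY_k=\partial_iY_k,
\]
which proves \eqref{first} for $k+1$. Consequently
\[
\partial_{k-1}Y_{k+2}=\delta\partial_{k-1}Y_{k+1}+\partial_{k-2}Y_{k+1}=(k+1)\,\delta X_5 .\qedhere
\]
\end{proof}

\subsection{From Jets of Controls to Abnormal Extremals}
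Now take for $\g$ the Lie algebra of vector fields on the domain of $X_1,X_2$. An element $Y\in\g[u]$ has a value $Y(q,c)\in T_qM$ for each point $q$ and each real sequence $c=(c_0,c_1,\dots)$. On the open set $W=\{h_5\ne0\}\subset\mathcal M$, the line $\mathcal C$ is spanned by
\[
\xi=\vec h_1+a_0\vec h_2,\qquad a_0=-h_4/h_5 .
\]
Let $a_i=\xi^i a_0$, so that $a(\lambda)=(a_0(\lambda),a_1(\lambda),\dots)$ is the jet of the control of the extremal through $\lambda$. We abbreviate $Y(\lambda)=Y(\pi(\lambda),a(\lambda))$. Nothing is lost by working on $W$, since interchanging $X_1$ and $X_2$ turns it into $\{h_4\ne0\}$.

\begin{lemma}
\label{flag_lemma}
Let $\lambda\in W$ and $q=\pi(\lambda)$. Then $\langle\lambda,Y_k(\lambda)\rangle=0$ for all $k\ge0$. Moreover $\nu(\lambda)\le n-3$, with equality if and only if $X_1(q),Y_0(\lambda),\dots,Y_{n-3}(\lambda)$ are linearly independent.
\end{lemma}

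\begin{proof}
Call a local vector field $\widetilde Y$ on $W$ a \emph{lift} of $Y\in\g[u]$ if $\pi_*\widetilde Y(\lambda)=Y(\lambda)$ for all $\lambda$. Lifts exist because $\pi$ is a submersion. We claim that
\begin{align}
\label{pairing}
\xi\langle\lambda,Y(\lambda)\rangle&=\langle\lambda,(\delta Y)(\lambda)\rangle,\\
\label{lift}
\pi_*[\xi,\widetilde Y](\lambda)&=(\delta Y)(\lambda)-(\widetilde Ya_0)(\lambda)\,X_2 .
\end{align}
Write $Y=\sum_j p_j(u)Z_j$ with $Z_j\in\g$. Since $\xi a_i=a_{i+1}$, the chain rule gives
\[
(\delta Y)(\lambda)=\sum_j\Bigl(\xi\bigl(p_j(a)\bigr)Z_j+p_j(a)\bigl([X_1,Z_j]+a_0[X_2,Z_j]\bigr)\Bigr).
\]
Now \eqref{pairing} follows by applying $\xi$ to $\sum_jp_j(a)h_{Z_j}$. To get \eqref{lift}, apply $\xi\widetilde Y-\widetilde Y\xi$ to a function $f$ pulled back from $M$, using $\xi f=X_1f+a_0X_2f$ and $\widetilde Yf=\sum_jp_j(a)Z_jf$.

The function $\langle\lambda,Y_0(\lambda)\rangle=h_2$ vanishes on $W$, so \eqref{pairing} gives the first assertion. Next, $\J^{(k)}$ is generated by the vertical fields, which are the lifts of $0$, together with lifts of $X_1,Y_0,\dots,Y_k$. This is the definition when $k=0$, and it passes from $k$ to $k+1$ by \eqref{lift} and $\delta X_1=-u_0Y_1$. Hence
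\[
\J^{(k)}(\lambda)=\pi_*^{-1}\spn\{X_1(q),Y_0(\lambda),\dots,Y_k(\lambda)\}.
\]
These spans have dimension $2$ for $k=0$, grow by at most one at each step, and lie in the $(n-1)$-dimensional space $\ker\lambda$. The second assertion follows.
\end{proof}

\begin{prop}
\label{criterion}
Suppose that, for some real sequence $c$, the values of
\begin{equation}
\label{tuple}
X_1,\ X_5,\ Y_0,\ Y_1,\ \dots,\ Y_{n-3}
\end{equation}
at $(q,c)$ form a basis of $T_qM$. Then $D$ is of maximal class at $q$.
\end{prop}

\begin{proof}
Let $\lambda\in T_q^*M$ be equal to $1$ on $X_5(q)$ and to $0$ on the other vectors of this basis. By \eqref{low}, $\lambda\in W$. Consider the equations
\[
\langle\lambda,Y_k(q,u)\rangle=0,\qquad 2\le k\le n-3 .
\]
By \eqref{first}, the left-hand side is $u_{k-2}$ plus a polynomial in the preceding variables. So the equations determine $u_0,\dots,u_{n-5}$, and these are the only variables on which $Y_0,\dots,Y_{n-3}$ depend. The sequence $c$ is a solution by the choice of $\lambda$, and $a(\lambda)$ is a solution by Lemma \ref{flag_lemma}. Therefore $Y_k(\lambda)=Y_k(q,c)$ for $k\le n-3$, and the same lemma gives $\nu(\lambda)=n-3$.
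\end{proof}

\section{Proof of Theorems \ref{maxclass} and \ref{mainthm}}
\label{sec3}

We first verify the hypothesis of Proposition \ref{criterion} in a finite-dimensional Lie algebra, with the notation of Subsection \ref{delta_sec}. Let $K=\R(u_0,u_1,\dots)$ be the field of rational functions.

\begin{theorem}
\label{algebraic}
Let $\g$ be an $n$-dimensional real Lie algebra generated by $X_1,X_2$, and suppose that $X_1,\dots,X_5$ are linearly independent. Then the elements \eqref{tuple} form a basis of $K\otimes\g$ over $K$.
\end{theorem}

\begin{proof}
Each element of $K\otimes\g$ involves finitely many variables, so $\partial_i$ and $\delta$ act on $K\otimes\g$ and still satisfy \eqref{comm}. By the Leibniz rule, each of these operators preserves a $K$-subspace as soon as it maps a spanning set into that subspace.

Let $k$ be the largest integer for which $X_1,X_5,Y_0,\dots,Y_k$ are linearly independent over $K$, and let $G$ be their span. By \eqref{low} and the hypothesis, $k\ge2$. By the choice of $k$,
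\begin{equation}
\label{relation}
Y_{k+1}\in G .
\end{equation}
For $i\ge k-2$, \eqref{low} and \eqref{first} show that $\partial_i$ sends each generator of $G$ to $0$ or to $X_5$, so $\partial_iG\subseteq G$. Applying $\partial_{k-2}$ to \eqref{relation} and using \eqref{second}, we obtain
\[
\delta X_5\in G .
\]
The remaining generators are also mapped into $G$ by $\delta$, because $\delta X_1=-u_0Y_1$ and $\delta Y_j=Y_{j+1}$. Hence $\delta G\subseteq G$.

The operators preserving $G$ are closed under commutators. Starting from $\partial_{k-2}$ and $\delta$ and descending by \eqref{comm}, we find that they include every $\partial_i$ and $\ad X_2$. By \eqref{delta} they also include $\ad X_1$. Since $G$ contains $X_1$ and $X_2$, it contains the Lie algebra $\g$ that they generate. Thus $G=K\otimes\g$ and $k+3=n$.
\end{proof}

It remains to pass from Lie algebras to distributions, which is a matter of rescaling.

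\begin{proof}[Proof of Theorem \ref{maxclass}]
Let $D$ be equiregular at $q$. The powers of $D$ are subbundles near $q$ with $[D^i,D^j]\subseteq D^{i+j}$. The bracket of vector fields therefore makes
\[
\mathfrak m=\bigoplus_{j\ge1}D^j(q)/D^{j-1}(q),\qquad D^0=0,
\]
into an $n$-dimensional graded Lie algebra, the \emph{Tanaka symbol} of $D$ at $q$ \cite{Tanaka}. Let $\bar X_1,\bar X_2\in\mathfrak m$ be the classes of $X_1,X_2$. If $B$ is an iterated bracket of $X_1,X_2$ of length $\ell$, then the same bracket $\bar B$ of $\bar X_1,\bar X_2$ is the class of $B(q)$ in $D^\ell(q)/D^{\ell-1}(q)$. So $\bar X_1,\bar X_2$ generate $\mathfrak m$, and $\bar X_1,\dots,\bar X_5$ are independent because $\dim D^3(q)=5$.

Let $\bar Y_k$ denote the elements $Y_k$ formed in $\mathfrak m[u]$. By Theorem \ref{algebraic}, the determinant of $\bar X_1,\bar X_5,\bar Y_0,\dots,\bar Y_{n-3}$ is a nonzero polynomial in $u$. Choose a real sequence $c$ at which it does not vanish.

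Identify $T_qM$ with $\mathfrak m$ by choosing a complement to $D^{j-1}(q)$ in $D^j(q)$ for each $j$. For $t>0$, let $\rho_t$ be the linear automorphism that multiplies the $j$th summand by $t^j$. For a bracket $B$ of length $\ell$ we then have
\begin{equation}
\label{limit}
t^{-\ell}\rho_tB(q)\longrightarrow\bar B\qquad(t\to\infty).
\end{equation}
Give $u_i$ the weight $i$. Each term of \eqref{delta} raises by one either the length of a bracket or the weight of its coefficient. So $Y_k$ is a linear combination of terms $p(u)B$, where $p$ is a monomial of some weight $w$ and $B$ is a bracket of length $k+1-w$, and $\bar Y_k$ is the same combination of the terms $p(u)\bar B$. Put $c^t=(c_0,tc_1,t^2c_2,\dots)$. Since $p(c^t)=t^wp(c)$, \eqref{limit} gives
\[
t^{-k-1}\rho_tY_k(q,c^t)\longrightarrow\bar Y_k(c),\qquad
t^{-1}\rho_tX_1(q)\longrightarrow\bar X_1,\qquad
t^{-3}\rho_tX_5(q)\longrightarrow\bar X_5 .
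\]
The limits, for $0\le k\le n-3$, form a basis. Hence for large $t$ the values of \eqref{tuple} at $(q,c^t)$ form a basis of $T_qM$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
On the open dense set of equiregular points, $\dim D^3$ is locally constant and generically equal to $5$, so it equals $5$ throughout. By Theorem \ref{maxclass} the class is maximal on this set. Both assertions now follow from the theorem of Doubrov and Zelenko quoted in Section 1.
\end{proof}

\section{Proof of Theorem \ref{corank}}
\label{sec4}

We use the standard description of the corank \cite[Chapter 5]{Montgomery}. For a horizontal curve with $\dot\gamma=v_1(t)X_1+v_2(t)X_2$, it is the dimension of the space of solutions $\mu(t)\in T^*_{\gamma(t)}M$ of the linear \emph{adjoint equation} $\dot\mu=v_1(t)\vec h_1+v_2(t)\vec h_2$ that annihilate $D$ for all $t$.

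\begin{proof}[Proof of Theorem \ref{corank}]
The set $S=\{\lambda\in\pi^{-1}(q):\nu(\lambda)=n-3\}$ is nonempty by hypothesis. By \eqref{first}, the equations $\langle\lambda,Y_k(\lambda)\rangle=0$ express each $a_i$ on $W\cap\pi^{-1}(q)$ as a polynomial in $\lambda/h_5(\lambda)$. Lemma \ref{flag_lemma} then shows that $S\cap W$ is Zariski open. The same holds after interchanging $X_1$ and $X_2$, so $S$ is Zariski open.

Let $\lambda(t)$ be a regular abnormal extremal with $\lambda(0)\in S$. We may assume that for small $t$ it is an integral curve of $\xi$ in $W$. It is itself a nonzero solution of the adjoint equation annihilating $D$. If $\mu(t)$ is any such solution, the computation that gave \eqref{pairing} also gives
\[
\frac{d}{dt}\langle\mu(t),Y_k(\lambda(t))\rangle=\langle\mu(t),Y_{k+1}(\lambda(t))\rangle .
\]
So $\mu(0)$ annihilates $X_1(q)$ and all $Y_k(\lambda(0))$. These vectors span $\ker\lambda(0)$ by Lemma \ref{flag_lemma}. Thus $\mu(0)$ is a multiple of $\lambda(0)$, and the corank is $1$.
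\end{proof}

\begin{remark}
It is conjectured in \cite{DayZelenko} that regular abnormal extremal trajectories of corank $1$ start at every point, equiregular or not. This is not the case. On $\R^6$ put $\varphi=2x_3-x_1x_2$ and
\[
X_1=\partial_{x_1}+\varphi^2\partial_{x_6},\qquad
X_2=\partial_{x_2}+x_1\partial_{x_3}+x_1^2\partial_{x_4}+x_1x_2\partial_{x_5}.
\]
Then
\begin{gather*}
X_3=\partial_{x_3}+2x_1\partial_{x_4}+x_2\partial_{x_5}-2x_1\varphi\,\partial_{x_6},\qquad
X_4=2\partial_{x_4}+(2x_1x_2-6\varphi)\partial_{x_6},\\
X_5=\partial_{x_5}-2x_1^2\partial_{x_6},\qquad [X_1,[X_1,X_5]]=-4\partial_{x_6},
\end{gather*}
so the distribution is bracket generating with $5$-dimensional cube everywhere.

For constants $(\alpha,\beta)\neq(0,0)$, let $\gamma$ be the integral curve of $Z=\alpha X_1+\beta X_2$ starting at the origin. On $\gamma$ we have $x_1=\alpha t$, $x_2=\beta t$ and $\varphi=0$. The coefficient of $\partial_{x_6}$ in $\alpha X_4+\beta X_5$ is $g=2x_1(\alpha x_2-\beta x_1)-6\alpha\varphi$, which vanishes on $\gamma$. Hence $[Z,\alpha X_4+\beta X_5]=(Zg)\partial_{x_6}$ also vanishes on $\gamma$, and solutions of the adjoint equation over $\gamma$ satisfy
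\[
\dot h_1=-\beta h_3,\qquad \dot h_2=\alpha h_3,\qquad \dot h_3=\alpha h_4+\beta h_5,\qquad \ddot h_3=0 .
\]
The covectors at the origin with $h_1=h_2=h_3=\alpha h_4+\beta h_5=0$ form a plane, and the solutions starting in this plane stay in $(D^2)^\perp$. So every arc of $\gamma$ has corank at least $2$.

Any $\lambda\in\mathcal M$ over the origin lies in this plane for $(\alpha,\beta)=(h_5(\lambda),-h_4(\lambda))$. The corresponding solution is tangent to $\mathcal C$ as long as it remains in $\mathcal M$, so it is the regular abnormal extremal through $\lambda$. Thus no regular abnormal extremal trajectory starting at the origin has corank $1$. The example does not address the weaker form of the conjecture, in which regularity is not required.
\end{remark}

\end{document}
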